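\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\BS}{BS}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An entropy proof of uniqueness for vortex filaments]
{An entropy proof of uniqueness for axisymmetric viscous flows issued from coaxial vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
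We give a short proof of the theorem of G. L\'evy and Y. Liu, due to T. Gallay and V. \v{S}ver\'ak in the case of one filament, that a finite sum of positive Dirac masses is the initial vorticity of exactly one axisymmetric Navier-Stokes flow without swirl. A localized entropy inequality gives the short time asymptotics. Uniqueness then follows from one differential inequality for $\int(\om^{(1)}-\om^{(2)})^2/(\om^{(1)}+\om^{(2)})$.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} Axisymmetric Navier-Stokes equations, vortex filaments, relative entropy

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03, 76D17

\section{Introduction}

A vortex ring is an axisymmetric flow in which the vorticity fills a solid torus. In an ideal fluid such a ring can travel without changing shape, see for instance \cite{FB74}. Viscosity makes the core thicken with time, so the basic model of a viscous ring is the flow which starts from a core of zero thickness, that is, from a circular vortex filament. This paper is about the uniqueness of the flow issued from finitely many such filaments with the same axis and the same orientation.

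Consider the Navier-Stokes equations with unit viscosity,
\begin{equation*}
\pa_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \dive u=0\qquad\text{in }\ ]0,\infty[\times\R^3,
\end{equation*}
and solutions which in cylindrical coordinates have the form
$$u=u^r(t,r,z)e_r+u^z(t,r,z)e_z,\qquad \curl u=\om(t,r,z)e_\theta .$$
From now on we work in the half-plane $\Omega=\{x=(r,z)\,|\,r>0\}$ with the measure $dx=drdz$, and $\nabla$, $\dive$, $\Delta$ are the \emph{planar} operators in the variables $(r,z)$. The velocity $u=(u^r,u^z)$ is given by the axisymmetric Biot-Savart law $u=\BS[\om]$, recalled in Section \ref{sec2}, and the vorticity solves
\begin{equation}\label{NS}
\pa_t\om+\dive(b\,\om)=\Delta\om,\qquad b=\BS[\om]-\frac{e_r}{r},\qquad \om|_{r=0}=0 .
\end{equation}

Gallay and \v{S}ver\'ak \cite{GS15} solved the Cauchy problem for \eqref{NS} in $L^1(\Omega)$, and for finite measures with a small atomic part. For positive Dirac masses of any size, Feng and \v{S}ver\'ak \cite{FS} constructed a global solution. Its uniqueness was proved in \cite{GS16} for one mass, and by L\'evy and Liu \cite{LL} for several. Filaments of general shape are treated in \cite{BGH}, with uniqueness in a class of solutions which stay close to the expected self-similar profile. We shall give a new proof of the theorem of \cite{LL}.

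\begin{theorem}\label{thm}
Let $\mu=\sum_{i=1}^n\al_i\delta_{x_i}$, where $\al_i>0$ and the points $x_i=(r_i,z_i)\in\Omega$ are distinct. Equation \eqref{NS} has exactly one mild solution $\om\in C(]0,\infty[,L^1(\Omega)\cap L^\infty(\Omega))$ (see Definition \ref{defmild}) such that
\begin{equation}\label{data}
\sup_{t>0}\|\om(t)\|_{L^1(\Omega)}<\infty\quad\text{and}\quad \om(t)\,drdz\rightharpoonup\mu\quad\text{as }t\to0 .
\end{equation}
There is a constant $C_0$, depending only on $\mu$, such that for all $t>0$
\begin{equation}\label{asym}
\Bigl\|\om(t)-\sum_{i=1}^ng_i(t)\Bigr\|_{L^1(\Omega)}\le C_0\sqrt t\,(1+|\ln t|),\qquad
g_i(t,x):=\frac{\al_i}{4\pi t}e^{-\frac{|x-x_i|^2}{4t}} .
\end{equation}
\end{theorem}

The convergence in \eqref{data} is tested on continuous functions vanishing on $\pa\Omega$ and at infinity. No sign is assumed on $\om$.

\begin{remark}
Let $d$ be the least of the numbers $r_i$ and $|x_i-x_j|$, $i\ne j$. In \cite{LL} the bound is written $C_0\sqrt t|\ln t|$, for $\sqrt t\le d/2$. This follows from \eqref{asym} as long as $t$ stays away from $1$, hence on the whole range if $d<2$. At $t=1$ the added constant is necessary, because $\om(1)$ vanishes on the axis and $\sum g_i(1)$ does not.
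\end{remark}

The proof in \cite{GS16,LL} has several stages. Time integrability of $\|u^r/r\|_{L^\infty}$ leads to Gaussian bounds on a fundamental solution, by means of which $\om$ is split into $n$ pieces, as in the planar work \cite{GG}. A blow-up argument and the Liouville theorem of \cite{GW} identify the profile of each piece. Energy estimates with a Gaussian weight give \eqref{asym}. Two further energy estimates show that the difference of two solutions is $O(e^{-c/t})$, and then that it is zero.

We replace all these stages by two computations in the original variables. The first bounds the entropy of $\om$ relative to $g_i$ near $x_i$. It requires no smallness, and so it gives \eqref{asym} directly. The second estimates
$$\int_\Omega\frac{(\om^{(1)}-\om^{(2)})^2}{\om^{(1)}+\om^{(2)}}\,dx$$
for two solutions. The weight here is carried by the flow, unlike a fixed Gaussian. Hence the drift common to both solutions drops out, however large it is, and only the difference of the velocities remains. Its critical part cancels by symmetry, and the error is controlled by the entropy dissipation found in the first computation.

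The first computation is a localized form of the entropy argument of Gallay and Wayne \cite{GW} for one planar vortex, see also \cite[Section 3]{GGL}. The cancellation \eqref{cancel}, used in both computations, is the classical one which they exploit in the entropy and in the linearized problem. The functional above is known in information theory as the triangular discrimination \cite{To}. Such convex functionals are known to decrease along linear Fokker-Planck flows \cite{MMP}, and the relative entropy of two solutions has been used to prove uniqueness for nonlinear ones \cite{BRS,Han}. A logarithmic loss is absorbed in the manner of Yudovich \cite{Yu}. The results we quote are the $L^1$ theory of \eqref{NS} and the formula for the Biot-Savart kernel, both stated in Subsection \ref{sec21}, together with classical linear parabolic theory and the Gaussian logarithmic Sobolev inequality.

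We close with some notation. Constants $C$ are absolute and constants $C_0$ depend only on $\mu$. We put $M=\sum\al_i$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and integrals are over $\Omega$ unless otherwise stated. We fix a smooth function $\vartheta:[0,\infty[\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty[$, and set $\vartheta_R(x)=\vartheta(|x|/R)$.

\section{Localization of the solution}\label{sec2}

In the first subsection we recall the general theory and check that the solutions in Theorem \ref{thm} are positive. In the second we show that their mass stays near the points $x_i$, and that the velocity there is close to a planar one.

\subsection{Mild solutions and their sign}\label{sec21}

Let $K_0(x)=\frac{(z,-r)}{2\pi|x|^2}$ be the planar Biot-Savart kernel. By \cite[Section 2]{GS15}, we have $\BS[f](x)=\int K(x,y)f(y)\,dy$ where, with $y=(r',z')$ and $s=|x-y|^2/(rr')$,
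$$K(x,y)=-2sF'(s)\sqrt{\frac{r'}{r}}\,K_0(x-y)+\frac{\sqrt{r'}}{4\pi r^{3/2}}\bigl(F(s)-2sF'(s)\bigr)e_z .$$
The function $F$ is smooth on $]0,\infty[$, and $F(s)=O(|\ln s|)$, $-2sF'(s)=1+O(s|\ln s|)$ as $s\to0$. Consequently, for $x,y$ in a compact set $Q\subset\Omega$,
\begin{equation}\label{Kloc}
|K(x,y)-K_0(x-y)|\le C_Q\,\ell(x-y),\qquad \ell(x):=1+\ln_+(1/|x|).
\end{equation}
It is also shown there, in the proof of Proposition 2.3, that
\begin{equation}\label{Kglob}
|K(x,y)|\le C|x-y|^{-1}\qquad\text{for all }x,y\in\Omega .
\end{equation}

Let $S(t)$ be the semigroup generated by $f\mapsto\Delta f+\pa_r(f/r)$ with the Dirichlet condition.

\begin{definition}\label{defmild}
A function $\om\in C(]0,\infty[,L^1(\Omega)\cap L^\infty(\Omega))$ is a mild solution of \eqref{NS} if, with $u=\BS[\om]$,
\begin{equation}\label{mild}
\om(t)=S(t-s)\om(s)-\int_s^tS(t-\tau)\dive\bigl(u(\tau)\om(\tau)\bigr)\,d\tau,\qquad 0<s<t .
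\end{equation}
\end{definition}

The following is the $L^1$ theory of \cite[Theorem 1.1 and Section 5]{GS15}. Part ii) is summarized in this form in \cite[Section 2.2]{GS16}.

\begin{lemma}\label{L1}
i) Each $\om_0\in L^1(\Omega)$ is the initial value of a unique mild solution belonging to $C([0,\infty[,L^1(\Omega))$.

ii) For any mild solution, $\|\om(t)\|_1$ is nonincreasing. If $\sup_t\|\om(t)\|_1\le M_*$, then
\begin{equation}\label{apriori}
t\|\om(t)\|_\infty+\sqrt t\,\|u(t)\|_\infty\le\kappa,\qquad t>0,
\end{equation}
where $\kappa$ depends only on $M_*$. Moreover $u$ is smooth as a vector field on $\R^3$, and $|\pa_t^k\nabla^lu|\le C_{k,l}(M_*)\,t^{-k-(l+1)/2}$.
\end{lemma}

The existence part of Theorem \ref{thm}, due to \cite{FS}, follows quickly from this lemma. Let $\om^k$ be the solutions whose data are mollifications of $\mu$, of mass $M$. By ii), a subsequence converges locally uniformly for $t>0$. By \eqref{Kglob} and the $L^1$ bound, the velocities converge to the velocity of the limit. The limit satisfies \eqref{mild} by dominated convergence. It is continuous in $L^\infty$ by ii) and in $L^1$ by \eqref{mild}. Finally, for $\psi\in C_c^\infty(\Omega)$, \eqref{NS} and \eqref{apriori} give $|\int\psi\,(\om^k(t)-\om^k(0))|\le C_{\psi,\mu}(t+\sqrt t)$, so \eqref{data} holds.

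From now on $\om$ is any mild solution satisfying \eqref{data}. We set
$$\cL f=\pa_tf+\dive(bf)-\Delta f,\qquad \cA\psi=\pa_t\psi+b\cdot\nabla\psi+\Delta\psi .$$
Suppose that $f/r$ and $\psi$ are nonnegative and smooth on $\overline\Omega$, and that $\psi$ has bounded support. Integration by parts produces the boundary term $-2\int_{r=0}\psi\,(f/r)\,dz$, so
\begin{equation}\label{green}
\frac d{dt}\int\psi f\le\int f\,\cA\psi+\int\psi\,\cL f,\quad\text{with equality if }\psi|_{r=0}=0 .
\end{equation}
Since $|\pa_r\vartheta_R|\le Cr/R^2$, the cutoff at infinity satisfies
\begin{equation}\label{cutoff}
|\nabla\vartheta_R|\le \frac CR,\qquad|\cA\vartheta_R|\le\frac C{R^2}+\frac{C\kappa}{R\sqrt t}.
\end{equation}

For $s>0$ and $|f_0|\le|\om(s)|$, let $f(t)=P_{s,t}f_0$ be the mild solution of the linear equation $\cL f=0$ with $f(s)=f_0$. In particular $\om(t)=P_{s,t}\om(s)$. The function $f/r$ solves
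$$(\pa_t+u\cdot\nabla)(f/r)=\bigl(\pa_r^2+\tfrac3r\pa_r+\pa_z^2\bigr)(f/r),$$
which is a heat equation in $\R^4\times\R$ with a smooth bounded drift and bounded data. Hence $f/r$ is smooth on $\overline\Omega$ for $t>s$, and positive there if $f_0\ge0$ and $f_0\not\equiv0$. By \eqref{green} and \eqref{cutoff}, $P_{s,t}$ does not increase the $L^1$ norm.

The next statement is known. It is deduced in \cite[Section 2]{GS16} from the regularity theory of \cite{SSSZ} for drifts in $BMO^{-1}$. We give a direct proof from \eqref{apriori}. The idea is that mass starting on the axis, or negative mass lying on top of positive mass, would cause an instantaneous drop of the $L^1$ norm.

\begin{proposition}\label{pos}
We have $\om/r>0$ on $]0,\infty[\times\overline\Omega$, and $\|\om(t)\|_1$ increases to $M$ as $t$ decreases to $0$.
\end{proposition}

\begin{proof}
Let $M_*=\lim_{t\to0}\|\om(t)\|_1$. Choose $s_k\to0$ such that the positive and negative parts $\om^\pm(s_k)$ converge, against $C_c(\overline\Omega)$, to measures $\nu^\pm$. Then $\nu=\nu^++\nu^-$ satisfies $\nu(\overline\Omega)\le M_*$, and $\nu^+=\mu+\nu^-$ in $\Omega$.

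\smallskip\noindent\textbf{Step 1:} $\nu(\Omega)=M_*$. Fix $t>0$ and let
$$\psi(\tau,r)=\erf\Bigl(\frac{r+2\kappa(\sqrt t-\sqrt\tau)}{2\sqrt{t-\tau}}\Bigr),\qquad0\le\tau<t .$$
Then $0\le\pa_r\psi\le(t-\tau)^{-1/2}$ and $\cA\psi=(b^r-\kappa/\sqrt\tau)\,\pa_r\psi\le0$, and $\psi\to1$ in $\Omega$ as $\tau\to t$. We apply \eqref{green} to $P_{s_k,\tau}|\om(s_k)|\ge|\om(\tau)|$ with the test function $\vartheta_R\psi$, and get
$$\int\vartheta_R|\om(t)|\le\int\vartheta_R\,\psi(s_k)|\om(s_k)|+CM_*\Bigl(\frac t{R^2}+\frac{(1+\kappa)\sqrt t}R\Bigr).$$
Letting $k\to\infty$, then $R\to\infty$, then $t\to0$, we obtain $M_*\le\nu(\Omega)+\erf(\kappa)\,\nu(\pa\Omega)$. Since $\erf(\kappa)<1$ and $\nu(\overline\Omega)\le M_*$, this forces $\nu(\Omega)=M_*$.

\smallskip\noindent\textbf{Step 2:} $\nu^-(\Omega)=0$. We claim that there are $L\ge2$ and $c>0$, depending only on $\kappa$, such that if $s<t/2$, $B(y,3L\sqrt t)\subset\Omega$, and $f_0\ge0$ is supported in $B(y,\sqrt t)$, then
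\begin{equation}\label{lower}
P_{s,2t}f_0\ge c\,t^{-1}\|f_0\|_1\qquad\text{on }B(y,\sqrt t).
\end{equation}
Indeed, $|b(\tau)|\le(\kappa+1)/\sqrt\tau$ on $B(y,2L\sqrt t)$ for $\tau\le3t$. The equality in \eqref{green}, with $\psi=\vartheta_{L\sqrt t}(\cdot-y)$, shows that the mass of $P_{s,t}f_0$ in $B(y,L\sqrt t)$ is at least $(1-C(\kappa+1)/L)\|f_0\|_1$. We fix $L$ so that this is at least $\frac12\|f_0\|_1$. Harnack's inequality \cite{AS} says that a nonnegative solution of $\pa_tf+\dive(bf)=\Delta f$ in $]\frac12,3[\times B(0,2L)$, with $|b|\le A$, satisfies $\sup_{B(0,L)}f(1)\le C_{A,L}\inf_{B(0,L)}f(2)$. After parabolic rescaling this gives \eqref{lower}.

Now let $\beta\in C_c(\Omega)$ with $0\le\beta\le1$. For small $t$, write $\beta$ as a finite sum of continuous functions $\beta_j\ge0$ supported in balls $B(y_j,\sqrt t)$ as above, and put $a_j^\pm=\int\beta_j\om^\pm(s_k)$. By \eqref{lower}, for large $k$ both functions $P_{s_k,2t}(\beta_j\om^\pm(s_k))$ are at least $ct^{-1}\min(a_j^+,a_j^-)$ on $B(y_j,\sqrt t)$. The $L^1$ norm of their difference is therefore at most $a_j^++a_j^--2\pi c\min(a_j^+,a_j^-)$. Summing over $j$ and adding the contribution of $(1-\beta)\om(s_k)$, we find
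$$\|\om(2t)\|_1\le M_*-2\pi c\sum_j\min(a_j^+,a_j^-).$$
As $k\to\infty$ the sum tends to $\int\beta\,d\nu^-$, because $\nu^+\ge\nu^-$ in $\Omega$. Letting $t\to0$ then gives $\int\beta\,d\nu^-=0$.

\smallskip
The two steps show that $M_*=\nu^+(\Omega)=M$. Hence $\liminf\|\om^+(s_k)\|_1\ge M_*$, so that $\|\om^-(s_k)\|_1\to0$. Since $\om(t)\ge-P_{s_k,t}\,\om^-(s_k)$, we get $\om\ge0$, and strict positivity follows from that of $P_{s,t}$.
\end{proof}

In particular, the constant $\kappa$ in \eqref{apriori} depends only on $\mu$.

\subsection{Concentration near the filaments}

In this subsection $0<t\le1/2$. We introduce
$$B_i=B(x_i,d/3),\qquad B_i'=B(x_i,d/6),\qquad E=\Omega\setminus\bigcup_iB_i',$$
and the cutoffs $\zeta_i=\vartheta_{d/3}(\cdot-x_i)$ and $\chi_i=\zeta_i^2$. These are supported in $B_i$ and equal to $1$ on $B_i'$. The discs $B_i$ are disjoint and stay away from the axis, so $|b|\le C_0/\sqrt t$ on them.

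\begin{lemma}\label{moments}
For each $i$,
$$\int_E\om(t)\le C_0t^2,\qquad\int_{B_i}|x-x_i|^2\om(t)\le C_0t,\qquad\Bigl|\int\chi_i\om(t)-\al_i\Bigr|\le C_0t^2 .$$
\end{lemma}

\begin{proof}
The function $\phi=1-\sum\chi_i+\sum\chi_i|x-x_i|^2$ equals $|x-x_i|^2$ on $B_i'$, has a positive lower bound on $E$, and equals $1$ outside $\bigcup B_i$. Thus $|\nabla\phi|^2\le C_0\phi$, and $\psi=(\phi+t)^2$ satisfies
$$\cA\psi=2(\phi+t)(1+b\cdot\nabla\phi+\Delta\phi)+2|\nabla\phi|^2\le C_0t^{-1/2}\psi^{3/4}.$$
Let $Y(t)=\int\psi\,\om$. Since $1-\phi^2\in C_c(\Omega)$ and $\|\om(t)\|_1\to M$, we have $Y(t)\to0$ as $t\to0$. We use \eqref{green} with $\vartheta_R\psi$, let $R\to\infty$, and apply H\"older's inequality:
$$Y(t)\le C_0\int_0^ts^{-1/2}Y(s)^{3/4}\,ds\le C_0\sqrt t\,\sup_{s\le t}Y(s)^{3/4}.$$
Hence $Y(t)\le C_0t^2$, which implies the first two bounds. The third follows from the first, because $\frac d{dt}\int\chi_i\om=\int\om\,\cA\chi_i$ and $|\cA\chi_i|\le C_0t^{-1/2}\mathbf 1_E$.
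\end{proof}

The next lemma contains all the velocity estimates we need. Let
$$\Lambda(D)=D\bigl(1+\ln(M/D)\bigr),\qquad\Lambda(0)=0 .$$
This function is increasing on $[0,M]$, where it satisfies $D\le\Lambda(D)\le M$.

\begin{lemma}\label{velocity}
Suppose that $0\le\sigma\le C_0/t$, $\int\sigma\le M$ and $\int_E\sigma\le C_0t^2$. Given a function $h$ with $|h|\le1$, set
$$D=\int h^2\sigma,\qquad v=\BS[h\sigma],\qquad v_i=K_0*(\chi_ih\sigma).$$
Then
\begin{equation}\label{vel}
\|v\|_\infty^2+\|v_i\|_\infty^2\le\frac{C_0}t\Lambda(D),\qquad\int_{B_i}\sigma|v-v_i|^2\le C_0|\ln t|^2\Lambda(D).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $D>0$. Let $\varepsilon=\sqrt{D/M}\le1$. We use $\sigma\le C_0/t$ where $|x-y|\le\sqrt t$ and $\int\sigma\le M$ elsewhere. With the Cauchy-Schwarz inequality this gives
\begin{align*}
\int\frac{|h|\sigma(y)}{|x-y|}\,dy&\le\int_{|x-y|\le\varepsilon\sqrt t}\frac{\sigma(y)\,dy}{|x-y|}+\Bigl(D\int_{|x-y|>\varepsilon\sqrt t}\frac{\sigma(y)\,dy}{|x-y|^2}\Bigr)^{1/2}\\
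&\le\frac{C_0}{\sqrt t}\Bigl(\varepsilon+\sqrt{D(1+|\ln\varepsilon|)}\Bigr).
\end{align*}
By \eqref{Kglob}, the first estimate follows. For $x\in B_i'$ we have $\chi_i(x)=1$, so by \eqref{Kloc} and \eqref{Kglob}
$$|K-\chi_i(y)K_0|\le\chi_i(y)|K-K_0|+|\chi_i(x)-\chi_i(y)|\,|K|\le C_0\,\ell(x-y)$$
for all $y\in\Omega$, where $K=K(x,y)$ and $K_0=K_0(x-y)$. Splitting again at $|x-y|=\sqrt t$, we get
$$|v(x)-v_i(x)|^2\le C_0D\int\ell(x-y)^2\sigma(y)\,dy\le C_0|\ln t|^2D,\qquad x\in B_i' .$$
The rest of $B_i$ lies in $E$, and by the first estimate it contributes at most $C_0t\Lambda(D)$.
\end{proof}

The planar fields $v_i$ are useful because of two exact identities. If $f\in C_c^\infty(\R^2)$, then $K_0*f$ is divergence free, and
\begin{equation}\label{cancel}
\int_{\R^2}f\,(K_0*f)\cdot\nabla\ln g_i=-\frac1{4t}\iint K_0(x-y)\cdot(x-y)\,f(x)f(y)\,dxdy=0 .
\end{equation}
Here we used $\nabla\ln g_i=-(x-x_i)/2t$ and the oddness of $K_0$.

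\section{Proof of Theorem \ref{thm}}

We first compare one solution with the Gaussians $g_i$, which proves \eqref{asym}. We then compare two solutions with each other. The two steps are linked by the localized Fisher information
$$J_i[f]=\int\chi_i\,f\,\Bigl|\nabla\ln\frac f{g_i}\Bigr|^2=\int\chi_i\,\frac{|\nabla f-f\nabla\ln g_i|^2}{f},$$
which is a convex functional of $f>0$.

\subsection{Short time asymptotics}

Define the localized relative entropy
$$H_i(t)=\int\chi_i\Phi_i,\qquad\Phi_i=\om\ln\frac\om{g_i}-\om+g_i\ge0 .$$

\begin{proposition}\label{entropy}
For each $i$,
$$H_i(t)\le C_0\,t|\ln t|^2\quad\text{for }0<t\le\frac12,\qquad\text{and}\qquad\int_0^{1/2}J_i[\om(t)]\,\frac{dt}{\sqrt t}\le C_0 .$$
\end{proposition}

\begin{proof}
We drop the index $i$ from $H,\Phi,g,\chi,\zeta,\al$, and write $q=\om/g$ and $J=J_i[\om]$. By \eqref{apriori} we have $\ln q\le C_0+|x-x_i|^2/4t$, while $\om\ln q\ge-g$. Therefore
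$$\Phi+|\om\ln q|\le C_0\Bigl(1+\frac{|x-x_i|^2}t\Bigr)\om+2g,$$
and Lemma \ref{moments} yields
\begin{equation}\label{rough}
H\le C_0,\qquad\int_{B_i\setminus B_i'}\bigl(\Phi+|\om\ln q|\bigr)\le C_0t .
\end{equation}

Since $g$ solves the heat equation, the chain rule gives
$$(\pa_t-\Delta)\Phi=-\om|\nabla\ln q|^2-\ln q\,\dive(b\,\om).$$
We multiply by $\chi$ and integrate by parts. With $v_i=K_0*(\chi\om)$, the result is
$$H'+J=\int\bigl(\Phi\Delta\chi+\om\ln q\;b\cdot\nabla\chi\bigr)+\int\chi\om\,v_i\cdot\nabla\ln q+\int\chi\om\,(b-v_i)\cdot\nabla\ln q .$$
The first integral is at most $C_0\sqrt t$ by \eqref{rough}. For the other two we use Lemma \ref{velocity} with $\sigma=\om$ and $h=1$. By \eqref{cancel} and $\dive v_i=0$, the second integral equals
$$\int\chi\,v_i\cdot\nabla\om=-\int\om\,v_i\cdot\nabla\chi\le\frac{C_0}{\sqrt t}\int_E\om\le C_0 .$$
The third is at most $\frac12J+\frac12\int_{B_i}\om|b-v_i|^2\le\frac12J+C_0|\ln t|^2$, because $b-u$ is bounded on $B_i$. Thus
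\begin{equation}\label{HJ}
H'+\tfrac12J\le C_0|\ln t|^2 .
\end{equation}

The logarithmic Sobolev inequality \cite{Gr} for the Gaussian probability density $g/\al$ states that, for $\varphi\in C_c^\infty(\R^2)$ and $m=\int_{\R^2}\varphi^2g$,
$$\int_{\R^2}\varphi^2\ln(\varphi^2)\,g\le m\ln\frac m\al+4t\int_{\R^2}|\nabla\varphi|^2g .$$
We take $\varphi=\zeta\sqrt q$, so that $m=\int\chi\om$ and $|\nabla\varphi|^2g\le\frac12\chi\om|\nabla\ln q|^2+2\om|\nabla\zeta|^2$. Since $\int\chi g\le\al$, we obtain
$$H\le2tJ+\Bigl(m\ln\frac m\al-m+\al\Bigr)+\int\om\,\bigl(8t|\nabla\zeta|^2-\chi\ln\chi\bigr)\le2tJ+C_0t^2 .$$
The last step uses Lemma \ref{moments} and the fact that $\nabla\zeta$ and $\chi\ln\chi$ vanish outside $E$.

Inserting this in \eqref{HJ} gives $(t^{1/4}H)'\le C_0t^{1/4}|\ln t|^2$. By \eqref{rough}, $t^{1/4}H\to0$ as $t\to0$, hence $H\le C_0t|\ln t|^2$. Finally, \eqref{HJ} and $H\ge0$ imply
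$$(t^{-1/2}H)'+\tfrac12t^{-1/2}J\le C_0t^{-1/2}|\ln t|^2 .$$
Since $t^{-1/2}H\to0$ as $t\to0$, integration over $]0,1/2]$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of the estimate \eqref{asym}]
The inequality $q\ln q-q+1\ge(\sqrt q-1)^2$ means that $\Phi_i\ge(\sqrt\om-\sqrt{g_i})^2$. By the Cauchy-Schwarz inequality, $\int\chi_i|\om-g_i|\le2\sqrt{MH_i}$. For $t\le1/2$ we deduce
$$\Bigl\|\om-\sum_ig_i\Bigr\|_1\le\sum_i\int\chi_i|\om-g_i|+\int_E\om+\sum_i\int(1-\chi_i)g_i\le C_0\sqrt t\,|\ln t| .$$
For $t\ge1/2$ the left-hand side is at most $2M$.
\end{proof}

\subsection{Uniqueness}

Let $\om^{(1)}$ and $\om^{(2)}$ be two mild solutions satisfying \eqref{data}, and set
$$\sigma=\frac{\om^{(1)}+\om^{(2)}}2,\qquad\rho=\frac{\om^{(1)}-\om^{(2)}}2,\qquad h=\frac\rho\sigma,\qquad D(t)=\int\frac{\rho^2}\sigma=\int h^2\sigma .$$
By Proposition \ref{pos}, $h$ is smooth on $\overline\Omega$ and $|h|\le1$. Applying \eqref{asym} to both solutions gives
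\begin{equation}\label{Dsmall}
D(t)\le\|\rho(t)\|_1\le C_0\sqrt t\,|\ln t|,\qquad0<t\le1/2 .
\end{equation}

\begin{proposition}\label{difference}
There is a nonnegative function $k\in L^1(]0,1/2[)$ such that
$$D(t)\le\int_0^tk(\tau)\,\Lambda(D(\tau))\,d\tau,\qquad0<t\le1/2 .$$
\end{proposition}

\begin{proof}
Lemma \ref{velocity} applies to $\sigma$ and $h$, with $v=\BS[\rho]$ and $v_i=K_0*(\chi_i\rho)$. We now form $\cL$ and $\cA$ with the mean drift $b=\BS[\sigma]-e_r/r$, for which \eqref{green} and \eqref{cutoff} still hold. The solutions $\sigma\pm\rho$ have drifts $b\pm v$, so
$$\cL\sigma=-\dive(\rho v),\qquad\cL\rho=-\dive(\sigma v).$$
Because $\rho^2/\sigma$ is homogeneous of degree one in $(\rho,\sigma)$, the chain rule gives
\begin{equation}\label{identity}
\begin{split}
\cL(h^2\sigma)&=2h\,\cL\rho-h^2\cL\sigma-2\sigma|\nabla h|^2\\
&=-\dive\bigl((2h-h^3)\sigma v\bigr)+2\sigma(1-h^2)\,v\cdot\nabla h-2\sigma|\nabla h|^2 .
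\end{split}
\end{equation}
The drift $b$ does not appear in the last line. We separate the planar part of the velocity by writing
$$(1-h^2)v=\sum_i\chi_iv_i+W,\qquad W=\sum_i\chi_i(v-v_i)+\Bigl(1-\sum_i\chi_i\Bigr)v-h^2v,$$
and we note that $2W\cdot\nabla h-2|\nabla h|^2\le\frac12|W|^2$. We apply \eqref{green} to $f=h^2\sigma$ and $\psi=\vartheta_R$, integrate over $[s,t]$ with $s>0$, and let $R\to\infty$. The divergence term in \eqref{identity} disappears, since $\sigma v$ is integrable and vanishes on the axis. We are left with
\begin{equation}\label{Dineq}
D(t)-D(s)\le\int_s^t\Bigl(\frac12\int\sigma|W|^2+2\sum_i\int\chi_i\sigma\,v_i\cdot\nabla h\Bigr)d\tau .
\end{equation}

We bound the two terms at a time $\tau\le1/2$. By \eqref{vel}, together with $\int_E\sigma\le C_0\tau^2$ and $\int h^4\sigma\le D$,
$$\int\sigma|W|^2\le C_0\Bigl(|\ln\tau|^2+\frac D\tau\Bigr)\Lambda(D).$$
In the second term we integrate by parts, and then use \eqref{cancel} with $f=\chi_i\rho$:
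$$\int\chi_i\sigma\,v_i\cdot\nabla h=-\int\rho\,v_i\cdot\bigl(\nabla\chi_i+\chi_i\nabla\ln\sigma\bigr)=-\int h\sigma\,v_i\cdot\Bigl(\nabla\chi_i+\chi_i\nabla\ln\frac\sigma{g_i}\Bigr).$$
By the Cauchy-Schwarz inequality and \eqref{vel}, this is at most
$$\|v_i\|_\infty\,D^{1/2}\bigl(C_0+J_i[\sigma]^{1/2}\bigr)\le\frac{C_0}{\sqrt\tau}\bigl(1+J_i[\sigma]\bigr)\Lambda(D).$$
The integrand in \eqref{Dineq} is therefore at most $k\Lambda(D)$, where
$$k(\tau)=C_0\Bigl(|\ln\tau|^2+\frac{D(\tau)}\tau+\frac1{\sqrt\tau}\sum_i\bigl(1+J_i[\sigma(\tau)]\bigr)\Bigr).$$
By convexity, $2J_i[\sigma]\le J_i[\om^{(1)}]+J_i[\om^{(2)}]$. Hence $k$ is integrable, by Proposition \ref{entropy} and \eqref{Dsmall}. It remains to let $s\to0$ in \eqref{Dineq}, using \eqref{Dsmall} again.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm}]
The function $\Lambda$ is increasing and $\int_0^MdD/\Lambda(D)=\infty$. By Osgood's lemma, Proposition \ref{difference} implies that $D=0$ on $]0,1/2]$. So $\om^{(1)}=\om^{(2)}$ on this interval. Lemma \ref{L1} i), applied from time $1/2$, extends the equality to all $t>0$.
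\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, {\it Arch. Rational Mech. Anal.} {\bf 25} (1967), 81--122.

\bibitem{BGH} J. Bedrossian, P. Germain and B. Harrop-Griffiths, Vortex filament solutions of the Navier-Stokes equations, arXiv:1809.04109.

\bibitem{BRS} V. I. Bogachev, M. R\"ockner and S. V. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker-Planck-Kolmogorov equations, {\it J. Funct. Anal.} {\bf 271} (2016), 1262--1300.

\bibitem{FS} H. Feng and V. \v{S}ver\'ak, On the Cauchy problem for axi-symmetric vortex rings, {\it Arch. Ration. Mech. Anal.} {\bf 215} (2015), 89--123.

\bibitem{FB74} L. E. Fraenkel and M. S. Berger, A global theory of steady vortex rings in an ideal fluid, {\it Acta Math.} {\bf 132} (1974), 13--51.

\bibitem{GG} I. Gallagher and T. Gallay, Uniqueness for the two-dimensional Navier-Stokes equation with a measure as initial vorticity, {\it Math. Ann.} {\bf 332} (2005), 287--327.

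\bibitem{GGL} I. Gallagher, T. Gallay and P.-L. Lions, On the uniqueness of the solution of the two-dimensional Navier-Stokes equation with a Dirac mass as initial vorticity, {\it Math. Nachr.} {\bf 278} (2005), 1665--1672.

\bibitem{GS15} T. Gallay and V. \v{S}ver\'ak, Remarks on the Cauchy problem for the axisymmetric Navier-Stokes equations, {\it Confluentes Math.} {\bf 7} (2015), no. 2, 67--92; arXiv:1510.01036.

\bibitem{GS16} T. Gallay and V. \v{S}ver\'ak, Uniqueness of axisymmetric viscous flows originating from circular vortex filaments, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} (4) {\bf 52} (2019), 1025--1071; arXiv:1609.02030.

\bibitem{GW} T. Gallay and C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier-Stokes equation, {\it Comm. Math. Phys.} {\bf 255} (2005), 97--129.

\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, {\it Amer. J. Math.} {\bf 97} (1975), 1061--1083.

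\bibitem{Han} Y. Han, Solving McKean-Vlasov SDEs via relative entropy, arXiv:2204.05709.

\bibitem{LL} G. L\'evy and Y. Liu, Uniqueness of axisymmetric viscous flows originating from positive linear combinations of circular vortex filaments, arXiv:1801.10353.

\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, {\it J. Math. Pures Appl.} {\bf 84} (2005), 1235--1260.

\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v{S}ver\'ak and A. Zlato\v{s}, On divergence-free drifts, {\it J. Differential Equations} {\bf 252} (2012), 505--540.

\bibitem{To} F. Tops\o e, Some inequalities for information divergence and related measures of discrimination, {\it IEEE Trans. Inform. Theory} {\bf 46} (2000), 1602--1609.

\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, {\it Zh. Vychisl. Mat. Mat. Fiz.} {\bf 3} (1963), 1032--1066.

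\end{thebibliography}

\end{document}
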